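# A short proof of local connectivity for Julia sets of entire functions with bounded type Siegel disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Yang, G. Zhang and Y. Zhang proved that the Julia sets of a class of transcendental entire functions with bounded type Siegel disks are locally connected. We give a short proof under the same hypotheses. It rests on one lower bound for the derivative along forward orbits, obtained by a telescoping product. The proof also shows that the diameters of Fatou components decay at least like a power of their depth.

## 1. Introduction

Let $f$ be a transcendental entire function with Fatou set $F$, Julia set $J$ and set of critical values $CV$. Let $S$ be the closure of the set of critical and finite asymptotic values, and let $P=\overline{\bigcup_{n\ge0}f^n(S)}$. We write $f\in\mathcal B$ if $S$ is bounded. The *depth* of a Fatou component is the number of iterations it needs to reach a periodic component.

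**Theorem.** *Let $f\in\mathcal B$ have at least one Siegel disk and no finite asymptotic values. Suppose that*

* *(a) every Siegel disk is of bounded type and is bounded by a quasicircle in $\mathbb C$;*
* *(b) $CV\cap J$ is finite, $P\cap J$ is finite outside the union of the Siegel disk boundaries, and $P\cap F$ is compact;*
* *(c) the number of critical points in each Fatou component and the local degrees of all critical points are uniformly bounded.*

*Then $J$ is locally connected. Moreover, every Fatou component is bounded and has finite depth, and there are $C,\kappa>0$ such that every component of depth $n\geq1$ has spherical diameter at most $Cn^{-\kappa}$.*

By [Zh], this applies to $e^{2\pi i\theta}\sin z$ for every $\theta$ of bounded type.

**Previous results.** Petersen [Pe] proved local connectivity for quadratic polynomials with a fixed Siegel disk of bounded type, and Yampolsky [Ya] gave a second proof. Both use Blaschke models and puzzles. See [JY] for polynomials of higher degree and [DL] for recent uniform bounds in the quadratic family. Wang, Yang, Zhang and Zhang [WYZZ] treated a class of rational maps without using puzzles.

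Apart from the rate $n^{-\kappa}$, the Theorem is due to Yang, Zhang and Zhang [YZZ1, Theorem 1.1], and theirs is the only proof I know of. Its core is a weak expansion property, also used in [YZZ2], which rests on Sections 2–4 of [WYZZ]. Those sections analyse pullbacks of half hyperbolic neighbourhoods along admissible sequences of arcs in a quasi-Blaschke model. The proof in [YZZ1] also uses a shrinking lemma, quasiconformal surgery, a no-wandering-domains theorem, and the landing theorem of Benini and Rempe [BR]. (The separate examples in [YZZ1, Theorem 1.3] fall outside the Theorem and are not treated here.)

**What is new.** The proof below uses none of these tools and no result from [WYZZ] or [YZZ1]. They are replaced by Proposition 5, which says that an orbit can approach a Siegel disk only by gaining hyperbolic expansion, with a power law relating the two. That estimate rules out wandering domains, controls the attracting basins, and shrinks the Fatou components at the stated rate.

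**Borrowed ideas.** Lemma 3 and the first half of Lemma 4 are versions of McMullen's approximate rotation and expansion arguments [Mc]. Expansion near the critical point already appears in [Pe]. The orbifold metric and the expansion near infinity follow [Mi, §19], [Re] and [MB]. The idea of bounding internal rays up to homotopy comes from [WYZZ]. Like [YZZ1], we finish with Whyburn's criterion.

### Facts used

Besides textbook function theory and dynamics, we use the following.

**(F1)** [EL, §2 and Proposition 3] If $f\in\mathcal B$, all Fatou components are simply connected. So are all components of $\{|f|>R\}$ for large $R$.

**(F2)** [BFR, Propositions 2.8 and 2.9] Let $f$ have no finite asymptotic values, let $V$ be a simply connected domain, and let $U$ be a component of $f^{-1}(V)$. If $U$ contains only finitely many critical points, then $f:U\to V$ is proper. If $V$ is a disk $D(v,r)$ with $V\cap S\subset\{v\}$, then there is a conformal map $\psi:\mathbb D\to U$ with $f(\psi(\zeta))=v+r\zeta^d$ for some $d\geq1$.

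**(F3)** [GS] A bounded fixed Siegel disk of bounded type of an entire function has a critical point on its boundary.

**(F4)** [AIM, Chapter 3] For a quasiconformal homeomorphism $h$ of $\mathbb C$ there are $C$ and $b\in(0,1]$ such that
$$\frac{|h(x)-h(y)|}{|h(x)-h(y')|}\le C\max(s^b,s^{1/b}),\qquad s=\frac{|x-y|}{|x-y'|}.$$
In particular $h$ is locally $b$-Hölder. A quasiconformal embedding $G:D(u,2r)\to\mathbb C$ satisfies
$$\max_{|w-u|=r}|G(w)-G(u)|\le H\min_{|w-u|=r}|G(w)-G(u)|,$$
where $H\geq1$ depends only on a bound for the dilatation.

**(F5)** [Wh, Chapter VI, Theorem 4.4] A continuum in $\widehat{\mathbb C}$ is locally connected if every complementary component has locally connected boundary and, for each $\varepsilon>0$, only finitely many of these components have diameter greater than $\varepsilon$.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $f$ and on objects fixed once and for all. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The unit circle is $\mathbb T$.

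## 2. The metric

### Normalization

By (F1), (F2), (c) and the Riemann–Hurwitz formula, $f$ maps each Fatou component properly onto a Fatou component, with bounded degree. Let $d_0\ge2$ bound these degrees and all local degrees.

On the boundary of a Siegel disk the return map is conjugate to an irrational rotation, so all its orbits are dense there. Hence two Siegel disks whose closures meet have the same boundary, and so coincide. By (F3), each cycle of Siegel disks has a point of $CV\cap J$ on its boundary. So there are finitely many Siegel disks. Let $\Gamma$ be the union of their boundaries.

Let $\mathcal U$ consist of the Siegel disks and the Fatou components that meet $P$. Since $P\cap F$ is compact and forward invariant, $\mathcal U$ is finite and forward invariant, and its periodic members are Siegel disks or attracting basins.

The hypotheses pass to iterates of $f$, with the same $P$, and it suffices to prove the Theorem for an iterate. So we may assume that $f$ maps each member of $\mathcal U$ onto a fixed member. We also assume that $0$ is the centre of a Siegel disk.

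For each $U\in\mathcal U$ choose a closed Jordan domain $K_U$, in the following order.

* If $U$ is a Siegel disk, let $K_U=\overline U$.
* If $U$ is not fixed, take $P\cap U\subset K_U\subset U$.
* If $U$ is a fixed attracting basin, let $K_U$ be a closed hyperbolic disk about the fixed point. Take it so large that its interior contains $P\cap U$ and $f(K_{U'})$ for each non-fixed $U'\in\mathcal U$ that maps to $U$.

Put
$$K=\bigcup_{U\in\mathcal U} K_U,\qquad W=\mathbb C\setminus K,\qquad Q=P\cap W,\qquad W^*=W\setminus Q .$$
Then $W$ is a domain and $Q$ is a finite subset of $J$. Since $f(\Gamma)=\Gamma$ and $f(K\setminus\Gamma)\subset\operatorname{int}K$, we have
$$f^{-1}(W)\subset W,\qquad f^{-1}(W^*)\subset W^*,\qquad f^{-1}(\overline W)\subset W\cup\Gamma. \tag{1}$$
Every $f^n$ is a covering over $W^*$.

### The orbifold metric

For $z\in W$, let $\nu(z)$ be the least common multiple of the local degrees of $f^n$ at the points of $f^{-n}(z)$, over all $n\ge0$. Then $\nu=1$ on $W^*$.

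An orbit in $J$ cannot pass twice through critical points with the same critical value, since the later of the two would be periodic, hence superattracting. By (b) and (c), $\nu$ is therefore finite. Let $\nu_0=\max\nu$. By construction, $\nu(z)\deg_zf$ divides $\nu(f(z))$ whenever $f(z)\in W$.

Let $\pi:\mathbb D\to W$ be the universal covering of the orbifold $(W,\nu)$, which has local degree $\nu(z)$ over $z$ [Mi, Appendix E]. Let $\rho(z)|dz|$ be the push-forward of the hyperbolic metric. Define
$$t(z)=\min\{1,\operatorname{dist}(z,\Gamma)\},\qquad m=t\rho,\qquad \|Df^n(z)\|=\frac{\rho(f^n(z))\,|(f^n)'(z)|}{\rho(z)} .$$

By Schwarz's lemma, $\rho$ lies between the hyperbolic densities of $W$ and $W^*$. For $z\in W$ near a Siegel disk $\Delta$ we have $D(z,t(z))\subset W^*\subset W\subset\widehat{\mathbb C}\setminus\overline\Delta$. Also, $W^*$ and $W$ lie between the exteriors of two round disks. Together with the local form of $\pi$, this gives
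$$\rho\asymp\frac1t\ \text{ near }\Gamma,\qquad \rho(z)\asymp\frac1{|z|\log|z|}\ \text{ near }\infty,\qquad \rho(z)\asymp|z-q|^{1/\nu(q)-1}\ \text{ near each fixed }q\in W. \tag{2}$$
We record two properties of the metric $m|dz|$, which is comparable to the Euclidean metric near $\Gamma$.

**(M1)** It dominates a constant multiple of the spherical metric on $W$.

**(M2)** Paths of bounded $m$-length that start in a bounded set stay in a bounded set.

Let $E=W\cap f^{-1}(K)$. For $z\in f^{-1}(W^*)$ we have
$$\|Df(z)\|\ge1,\qquad\text{and}\qquad \|Df(z)\|\ge\lambda(s)>1\ \text{ if }\operatorname{dist}_\rho(z,E)\le s. \tag{3}$$
To see this, choose $\zeta,\zeta'$ with $\pi(\zeta)=z$ and $\pi(\zeta')=f(z)$. By (F2) and the divisibility property of $\nu$, the branches of $\pi^{-1}\circ f^{-1}\circ\pi$ continue along all paths in $\mathbb D$. So there is a holomorphic $g:\mathbb D\to\mathbb D$ with $f\circ\pi\circ g=\pi$ and $g(\zeta')=\zeta$. It omits $\pi^{-1}(E)$. Now (3) is the Schwarz–Pick lemma for $g$, viewed as a map into $\mathbb D$ with one omitted point removed.

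### Two estimates for a single step

**Lemma 1.** *For each $\varepsilon>0$ there is $\lambda>1$ such that $\|Df(z)\|\ge\lambda$ whenever $f(z)\in W^*$ and $t(z)\ge\varepsilon$.*

*Proof.* By (3), it suffices to bound $\operatorname{dist}_\rho(z,E)$. By (1), the points in question that lie in a given bounded set lie in a compact subset of $W$. So only large $z$ matter. By (2), it suffices to show that $E$ meets $\{r/2<|z|<2r\}$ for all large $r$.

If not, there are $r_j\to\infty$ such that the functions $f(r_jz)$ omit $K$ on $\{1/2<|z|<2\}$. They then form a normal family. For large $R$, the components of $\{|f|>R\}$ are simply connected and omit $0$. Hence $\min_{|z|=1}|f(r_jz)|\le R$ for all $j$. So a subsequence is bounded on $\mathbb T$, contrary to Liouville's theorem. ∎

In the next lemma $f(z)$ may lie on either side of $\Gamma$.

**Lemma 2.** *Let $a=1/(\nu_0d_0)$. If $z\in W$ and $t(f(z))$ is positive and sufficiently small, then*
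$$m(z)\lesssim|f'(z)|\,t(f(z))^{a-1}.$$

*Proof.* Otherwise the ratio of the two sides tends to infinity along a sequence $z_j\to q\in\widehat{\mathbb C}$ with $f(z_j)\to v\in\Gamma$. Since $t(f(z_j))\le|f(z_j)-v|$, we get a contradiction by showing
$$m(z_j)/|f'(z_j)|=O\big(|f(z_j)-v|^{a-1}\big).$$

Suppose $q$ is finite. Then $q\in W\cup\Gamma$ by (1). With $d=\deg_qf$, (2) gives
$$m(z_j)/|f'(z_j)|=O\big(|z_j-q|^{1/\nu_0-d}\big)=O\big(|f(z_j)-v|^{1/(\nu_0d)-1}\big).$$

Suppose $q=\infty$. By (b), there is a disk $D(v,r)$ that omits $0$ and $S\setminus\{v\}$. By (F2), for large $j$ we can write $z_j=\psi_j(\zeta_j)$, where $\psi_j$ is univalent on $\mathbb D$ and $f(\psi_j(\zeta))=v+r\zeta^{d}$. Passing to a subsequence, we may take $d\le d_0$ independent of $j$. Since $\psi_j$ omits $0$ and $\zeta_j\to0$, Koebe's theorem gives $|\psi_j'(\zeta_j)|=O(|z_j|)$. Also $m(z_j)=O(1/|z_j|)$. Therefore
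$$\frac{m(z_j)}{|f'(z_j)|}=\frac{m(z_j)\,|\psi_j'(\zeta_j)|}{rd\,|\zeta_j|^{d-1}}=O\big(|f(z_j)-v|^{1/d-1}\big).\qquad∎$$

## 3. The expansion estimate

Each Siegel disk $\Delta$ is a quasidisk, so its linearizing map $\Delta\to\mathbb D$ extends to a quasiconformal homeomorphism $h=h_\Delta$ of $\mathbb C$. Thus $h\circ f=\omega h$ on $\overline\Delta$, where $|\omega|=1$.

Fix $\delta_1\in(0,1/2)$ such that the collars $\{1<|h_\Delta|\le1+\delta_1\}$ are disjoint and lie in $W^*$. Define the *height* of $z\in W$ by
$$\delta(z)=|h_\Delta(z)|-1\ \text{ in the collar of }\Delta,\qquad \delta(z)=\delta_1\ \text{ outside the collars.}$$
Choose $b$ in (F4) to serve for all the maps $h_\Delta^{\pm1}$. Then
$$t^{1/b}\lesssim\delta\lesssim t^{b}\quad\text{on }W. \tag{4}$$
Choose $H$ in (F4) to serve for all maps $h_\Delta\circ g\circ h_\Delta^{-1}$ with $g$ univalent.

We first show that a point of small height follows the rotation until it comes near a critical point.

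**Lemma 3.** *Let $z$ lie in the collar of $\Delta$, with $\delta=\delta(z)<\delta_1/(4H)$. There are an integer $0\le k\lesssim1/\delta$ and a critical point $c\in\partial\Delta$ such that $z,\dots,f^k(z)$ lie in the collar and*
$$\delta/H\le\delta(f^j(z))\le H\delta\quad(0\le j\le k),\qquad |h(f^k(z))-h(c)|\le5H\delta .$$

*Proof.* Write $h(z)=(1+\delta)x$ with $x\in\mathbb T$, and let $D_j=D(\omega^jx,4H\delta)$. Let $k\ge0$ be the first time that $\overline{D_k}$ contains $h(c)$ for some critical point $c\in\partial\Delta$. Such critical points exist by (F3). For a rotation of bounded type, any $N$ consecutive points of an orbit are $O(1/N)$-dense. Hence $k\lesssim1/\delta$.

Fix $j\le k$. On the arc $h^{-1}(\overline{D_0}\cap\mathbb T)$, the map $f^j$ is injective and has no critical point. It is therefore injective near that arc. So for some $\eta>0$, the map $h\circ f^j\circ h^{-1}$ has an inverse branch $G$ on $D_j\cap\{|w|<1+\eta\}$ with
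$$G(w)=\omega^{-j}w\quad\text{on }D_j\cap\overline{\mathbb D}.$$
The set $D_j\setminus\overline{\mathbb D}$ is simply connected and lies in $h(W^*)$. Hence $G$ extends to an inverse branch on all of $D_j$. It has the form $h\circ g\circ h^{-1}$ with $g$ univalent, and it is an isometry on $D_j\cap\mathbb T$. So (F4) gives
$$H^{-1}|w-u|\le|G(w)-G(u)|\le H|w-u|\qquad\text{if }u\in\mathbb T\text{ and }D(u,2|w-u|)\subset D_j. \tag{5}$$

Take $u=\omega^jx$ in (5). The image under $G$ of $D(u,2H\delta)$ contains $D(x,2\delta)$, and so contains $h(z)$. Thus $h(z)=G(w)$, where $w=h(f^j(z))$ and $|w-\omega^jx|\le H\delta$. Also $|w|>1$, because $|G(w)|>1$. This gives the upper bound on the height and, for $j=k$, the last inequality.

Now take $u=w/|w|$. This is allowed in (5), since $|w-u|\le H\delta$ and $|u-\omega^jx|\le2H\delta$. As $G(u)\in\mathbb T$, we get $\delta\le|G(w)-G(u)|\le H(|w|-1)$. ∎

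Near the critical point the orbit gains a definite factor of expansion. It may also lose height there, but then it gains correspondingly more.

**Lemma 4.** *There are $\delta_2>0$ and $\lambda>1$ with the following property. Suppose that $f(z)\in W^*$, $\delta(z)<\delta_2$, and $|h(z)-h(c)|\le5H^2\delta(z)$ for a critical point $c\in\partial\Delta$. Then*
$$\|Df(z)\|\ge\lambda\qquad\text{and}\qquad \frac{\delta(z)}{\delta(f(z))}\lesssim\|Df(z)\|^{1/b}.$$

*Proof.* There are finitely many critical points on $\Gamma$, so we may fix $c$. Taking $\delta_2$ small keeps all the points below close to $c$ or $f(c)$. Put $\delta=\delta(z)$ and $r=|z-c|$. Since $|h(z)-h(c)|\asymp\delta$, (F4) for $h^{\pm1}$ shows that for $y$ near $c$,
$$t(y)\asymp|y-c|\asymp r\quad\Longleftrightarrow\quad\big||h(y)|-1\big|\asymp|h(y)-h(c)|\asymp\delta, \tag{6}$$
where the constants on either side control those on the other. These conditions hold at $z$. They also hold at the point $y_0\in\Delta$ with $h(y_0)=(1-\delta)h(c)$.

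Since $c$ is critical, near $c$ there is a conformal map $\iota$ with $f\circ\iota=f$ whose only fixed point is $c$. As $f$ is injective on $\overline\Delta$, the map $\iota$ sends the disk $D(y_0,t(y_0))\subset\Delta$ outside $\overline\Delta$. Hence $y_1=\iota(y_0)$ belongs to $E$. Since $\iota$ is bi-Lipschitz near $c$, the point $y_1$ satisfies the left side of (6).

Join $h(z)$ to $h(y_1)$ outside $\overline{\mathbb D}$ by a radial segment and a circular arc along which the right side of (6) holds. The corresponding path from $z$ to $y_1$ has diameter $\lesssim r$, and $t\asymp r$ along it. It is therefore covered by a bounded number of disks $D(y,t(y)/2)$ centred on it. Each of these has bounded $\rho$-diameter by (2). So $\operatorname{dist}_\rho(z,E)\lesssim1$, and (3) gives the first claim.

For the second claim, we have $|f'(z)|\,t(z)\asymp|f'(z)|\,|z-c|\asymp|f(z)-f(c)|$. So by (2),
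$$\|Df(z)\|\asymp s,\qquad\text{where } s=\frac{|f(z)-f(c)|}{t(f(z))}\ge1 .$$
From $|z-c|\asymp|y_0-c|$ we get $|f(z)-f(c)|\asymp|f(y_0)-f(c)|$. Hence, by (F4),
$$|h(f(z))-h(f(c))|\asymp|h(f(y_0))-h(f(c))|=\delta .$$
Choose $x\in\partial\Delta$ with $|h(f(z))-h(x)|=\delta(f(z))$. Since $|f(z)-x|\ge t(f(z))$, applying (F4) to the points $f(z),f(c),x$ gives $\delta/\delta(f(z))\lesssim s^{1/b}$. ∎

**Proposition 5.** *There is $\kappa\in(0,1)$ such that, whenever $n\ge1$ and $f^n(z)\in W^*$,*
$$\|Df^n(z)\|\gtrsim t(z)\left(\frac{n}{t(f^n(z))}\right)^{\kappa}.$$
*Equivalently, with $w=f^n(z)$,*
$$m(z)\,|dz|\lesssim n^{-\kappa}\,t(w)^\kappa\rho(w)\,|dw|. \tag{7}$$

*Proof.* Let $\delta_0=\min(\delta_1,\delta_2)/(4H)$. For $y\in W$, let $k=k(y)$ be given by Lemma 3 if $\delta(y)<\delta_0$, and let $k=0$ otherwise. In both cases
$$k+1\lesssim1/\delta(y),\qquad \delta(f^j(y))\asymp\delta(y)\quad(0\le j\le k). \tag{8}$$

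Suppose that $y'=f^{k+1}(y)\in W^*$, and put $\Lambda=\|Df(f^k(y))\|$. We claim that, for a fixed $\lambda>1$,
$$\Lambda\ge\lambda\qquad\text{and}\qquad\delta(y)/\delta(y')\lesssim\Lambda^{1/(ab)}.$$
If $\delta(y)<\delta_0$, this follows from Lemmas 3 and 4. If $\delta(y)\ge\delta_0$, then $t(y)\gtrsim1$, and Lemma 1 gives the first inequality. The second is then trivial unless $t(y')$ is small. In that case (2), Lemma 2 and (4) give
$$\Lambda\asymp\frac{|f'(y)|}{m(y)\,t(y')}\gtrsim t(y')^{-a}\gtrsim\delta(y')^{-ab}.$$
This proves the claim.

Because $\Lambda\ge\lambda>1$, constants can be absorbed into the exponent. So there is a fixed $p\ge1/b$ with
$$2\,\delta(y)/\delta(y')\le\Lambda^p\le\|Df^{k+1}(y)\|^p. \tag{9}$$

Now cut the orbit of $z$ into blocks by setting $z_0=z$ and $z_{i+1}=f^{k(z_i)+1}(z_i)$. Let $z_\ell$ be the last of these points reached by time $n$, and put $M=\|Df^n(z)\|$. Multiplying the inequalities (9) and using $\|Df\|\ge1$, we get
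$$2^i\,\delta(z)/\delta(z_i)\le M^p\qquad(0\le i\le \ell).$$
By (8),
$$n+\frac1{\delta(w)}\ \lesssim\ \sum_{i=0}^\ell\frac1{\delta(z_i)}\ \le\ \frac{2M^p}{\delta(z)} .$$
Hence, by (4),
$$M^{2p}\gtrsim\delta(z)^2\,\frac n{\delta(w)}\gtrsim t(z)^{2/b}\Big(\frac n{t(w)}\Big)^b.$$
Since $t\le1$ and $pb\ge1$, the proposition follows with $\kappa=b/(2p)$. ∎

## 4. Pulling back paths

All paths are piecewise smooth, and homotopies fix endpoints. For a path $\gamma$ in $W^*$, let $L(\gamma)$ be the infimum of the $m$-lengths of the paths homotopic to $\gamma$ in $W^*$. Then $L$ is subadditive under concatenation.

Let $A_r=\{r\le|\zeta|<1\}$. For a path $\gamma$ in $A_r$, let $\operatorname{wind}(\gamma)$ be the absolute value of the net change of argument along it. The path is homotopic in $A_r$ to its *standard form*. This consists of a radial segment to the circle $|\zeta|=r$, a path along that circle through the angle $\operatorname{wind}(\gamma)$, and another radial segment.

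Let $\phi$ map $\mathbb D$ conformally onto a Siegel disk $\Delta$ or onto $\widehat{\mathbb C}\setminus\overline\Delta$. Fix $\alpha>0$ and $r$ close to $1$. By Koebe's theorem, on $A_r$ we have
$$t(\phi(\zeta))^{\alpha-1}|\phi'(\zeta)|\asymp\frac{t(\phi(\zeta))^\alpha}{1-|\zeta|}.$$
Since $\phi$ extends quasiconformally, it is Hölder on $A_r$. So $t(\phi(\zeta))$ is at most a constant times a positive power of $1-|\zeta|$, and the right side has bounded integrals along radii. Thus, if $\gamma_0$ is the standard form of $\gamma$,
$$\int_{\phi\circ\gamma_0}t^{\alpha-1}|dz|\lesssim1+\operatorname{wind}(\gamma). \tag{10}$$

**Lemma 6.** *If $\gamma$ is a path in $W^*$ and $\tilde\gamma$ is a lift of $\gamma$ under $f^n$, $n\geq 1$, then*
$$L(\tilde\gamma)\lesssim n^{-\kappa}\,(1+L(\gamma)).$$

*Proof.* Homotopies in $W^*$ lift to homotopies in $W^*$. By (7), it therefore suffices to find a path homotopic to $\gamma$ whose $t^\kappa\rho$-length is $\lesssim1+L(\gamma)$.

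For each Siegel disk fix an exterior conformal map $\phi$, and fix $r$ as above with $\phi(A_r)$ inside the collar. Then fix a small $\varepsilon>0$. Deform $\gamma$ to have $m$-length at most $1+L(\gamma)$, and cut it into $\lesssim1+L(\gamma)$ pieces of $m$-length at most $\varepsilon$.

A piece contained in $\{t\ge\varepsilon\}$ has $t^\kappa\rho$-length at most $1$. Any other piece has small diameter by (M1), and lies close to some $\partial\Delta$. As $\phi^{-1}$ is uniformly continuous and $\varepsilon$ is small, such a piece is the $\phi$-image of a path in $A_r$ with winding at most $1$. Replace that path by its standard form. By (2) and (10), the new piece has bounded $t^\kappa\rho$-length. ∎

**Lemma 7.** *Let $V\in\mathcal U$ be fixed by $f$, and let $\phi:\mathbb D\to V$ be conformal, with $\phi(0)$ the fixed point. Then $\phi$ extends to a continuous map $\overline{\mathbb D}\to\mathbb C$. Moreover, there is $r<1$ with the following property. If $\gamma$ is a path in $A_r$ and $\tilde\gamma\not\subset V$ is a lift of $\phi\circ\gamma$ under $f$, then $\tilde\gamma\subset W^*$ and*
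$$L(\tilde\gamma)\lesssim1+\operatorname{wind}(\gamma).$$

*Proof.* Choose $r$ close to $1$, so that $\phi(A_r)$ avoids $P$ and avoids $K_U\cup f(K_U)$ for every $U\in\mathcal U$ that is not a Siegel disk. Then $f^{-1}(\phi(A_r))\setminus V\subset W^*$, and homotopies in $\phi(A_r)$ lift.

*Suppose $V$ is a Siegel disk.* Then $\phi$ extends by Carathéodory's theorem. We may take $\gamma$ in standard form. The bound follows from Lemma 2 and from (10) with $\alpha=a$.

*Suppose $V$ is an attracting basin.* Then $\phi(A_r)\subset W^*$, and $B=\phi^{-1}\circ f\circ\phi$ is a finite Blaschke product with $|B(\zeta)|\le|\zeta|$. For $r\le s<1$, let $\mu(s)<\infty$ be the supremum of $L(\phi\circ\gamma)$ over radial segments $\gamma$ in $\{r\le|\zeta|\le s\}$. Using the standard form, every path $\gamma$ in this annulus satisfies
$$L(\phi\circ\gamma)\le2\mu(s)+C\operatorname{wind}(\gamma), \tag{11}$$
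with $C$ independent of $s$. We show that $\mu$ is bounded.

Since $B^n$ is uniformly continuous on $\overline{\mathbb D}$ and preserves $\mathbb T$, there is $\varepsilon_n\in(0,1-r)$ with the following property. If $\gamma$ is a path in $A_{1-\varepsilon_n}$ of diameter at most $\varepsilon_n$, then $B^n\circ\gamma$ lies in $A_r$ and has winding at most $1$. If such a path $\gamma$ lies in $\{|\zeta|\le s\}$, then so does $B^n\circ\gamma$. Now $\phi\circ\gamma$ is a lift of $\phi\circ B^n\circ\gamma$ under $f^n$. So Lemma 6 and (11) give
$$L(\phi\circ\gamma)\le C'n^{-\kappa}(1+\mu(s)), \tag{12}$$
with $C'$ independent of $n$ and $s$.

Choose $n$ with $C'n^{-\kappa}\le1/2$. Splitting a radial segment at $|\zeta|=1-\varepsilon_n$ gives
$$\mu(s)\le\mu(1-\varepsilon_n)+\tfrac12(1+\mu(s)).$$
Hence $\mu$ is bounded, and $V$ is bounded by (M2). Now (12) for all $n$, together with (M1), shows that $\phi$ is uniformly continuous, so it extends to $\overline{\mathbb D}$. The bound on $L(\tilde\gamma)$ follows from (11) and Lemma 6 with $n=1$. ∎

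## 5. Proof of the Theorem

**Every Fatou component eventually maps to a fixed member of $\mathcal U$.** Otherwise some component $U$ has $f^n(U)\subset W^*$ for all $n\ge0$. Fix $z\in U$. Since $\rho$ is at most the hyperbolic density of $W^*$, Schwarz's lemma for $f^n:U\to W^*$ bounds $\|Df^n(z)\|$ independently of $n$. This contradicts Proposition 5.

So there are finitely many components of depth $0$. By Lemma 7, they are bounded and have locally connected boundaries.

Let $U$ have depth $n\ge1$. Let $V=f^n(U)$, with $\phi$ and $r$ as in Lemma 7, and let $\psi:\mathbb D\to U$ be conformal. The components $f(U),\dots,f^n(U)$ are distinct, and $f$ has degree one on any component whose image is not in $\mathcal U$. Hence
$$B=\phi^{-1}\circ f^n\circ\psi$$
is a finite Blaschke product of degree at most $d_0^{\#\mathcal U}$.

For all $s$ close enough to $1$, $B$ maps the circle $|\zeta|=s$ into $A_r$ with increasing argument. Every arc $\gamma$ of that circle then has $\operatorname{wind}(B\circ\gamma)\le2\pi\deg B\lesssim1$. Lemma 7 gives $L(f^{n-1}\circ\psi\circ\gamma)\lesssim1$. Applying Lemma 6 if $n\geq2$, we obtain
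$$L(\psi\circ\gamma)\lesssim n^{-\kappa}. \tag{13}$$
The Jordan domains $U_s=\psi(D(0,s))$ exhaust $U$ and contain neither $0$ nor $\infty$. By (13), any two points of $\partial U_s$ are joined by a path of $m$-length $\lesssim n^{-\kappa}$. We draw three conclusions.

**Diameters.** By (M1), $\partial U_s$ has spherical diameter $\lesssim n^{-\kappa}$. If $\partial U_s$ lies in a small spherical disk, then so does $U_s$, because the complement of that disk is connected and contains $0$ or $\infty$. Hence $U$ has spherical diameter $\lesssim n^{-\kappa}$.

**Boundedness and finiteness.** Suppose $U$ meets $D(0,R)$. Since $0\notin U_s$, the curve $\partial U_s$ also meets $D(0,R)$ for $s$ near $1$. By (M2), $U\subset D(0,R')$, where $R'$ depends only on $R$. In particular $U$ is bounded.

Each component of depth $n$ contains an $f^n$-preimage of one of the finitely many points $\phi(0)$. Only finitely many such preimages lie in $D(0,R')$. So only finitely many components of a given depth meet $D(0,R)$.

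**Boundaries.** The cluster set of $\psi$ at a point $\xi\in\mathbb T$ is connected and lies in the discrete set $f^{-n}(\phi(B(\xi)))$. It is therefore a single point. So $\psi$ extends continuously to $\overline{\mathbb D}$, and $\partial U$ is locally connected.

Finally, fix $\varepsilon>0$. The Fatou components of spherical diameter greater than $\varepsilon$ have bounded depth and all meet a fixed disk $D(0,R)$. Hence there are finitely many of them. The set $J\cup\{\infty\}$ is a continuum, since all its complementary components are simply connected. By (F5) it is locally connected, and so is its open subset $J$. ∎
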